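\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{{\mathbb{Z}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{{\bf A Short Proof of the Density Theorem for\\ Symmetric Complete Sum-free Sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haviv and Levy answered a question of Cameron by showing that symmetric complete sum-free subsets of $\Z_n$ attain every density in $[0,\frac13]$, up to an error of $O(1/\sqrt n)$.
We give a short self-contained proof, with explicit constants, for all $n \geq 144$.
The problem is reduced to three conditions on a set of integers, and these are checked by writing numbers with two digits.
The same reduction shortens the proofs of their counting and characterization results.
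\end{abstract}

\section{Introduction}

A subset $S$ of an abelian group $G$ is called \emph{symmetric} when $S=-S$, \emph{sum-free} when $S+S$ is disjoint from $S$, and \emph{complete} when $S$ and $S+S$ together cover $G$.
We are concerned with the possible sizes of subsets of the cyclic group $\Z_n$ that have all three properties.

The study of sum-free sets goes back to Schur~\cite{Schur}, and their maximum size is now known in every finite abelian group~\cite{GR}.
Completeness imposes a lower bound on the size, namely $|S| \geq \sqrt{2n}-O(1)$, as one sees by counting pairs.
Hanson and Seyffarth~\cite{HS} found symmetric complete sum-free sets of size $O(\sqrt n)$ for a sparse sequence of moduli $n$.
Cameron~\cite{CameronBlog} asked whether the ratios $|S|/n$ of complete sum-free sets are dense in $[0,\frac13]$.

Haviv and Levy~\cite{HL} obtained the bound $O(\sqrt n)$ for all large $n$ and answered Cameron's question positively.
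They also showed that $\Z_n$ has exponentially many symmetric complete sum-free subsets, and described the large ones when $n$ is prime.
Their sets were studied further by Haviv~\cite{Haviv} and applied to graph saturation by Timmons~\cite{Timmons}.

\subsection{Our Contribution}

We give a simpler proof of the density theorem of~\cite{HL} in its strongest form, \cite[Theorem~4.6]{HL}.
The constants and the threshold for $n$, which are unspecified there, come out explicitly.

\begin{theorem}\label{thm:main}
For every $n \geq 144$, the sizes of the symmetric complete sum-free subsets of $\Z_n$ include an arithmetic progression whose smallest term is below $4\sqrt n$, whose difference is below $\sqrt n$, and whose largest term is above $\frac n3-2\sqrt n$.
\end{theorem}

Every number in $[0,\frac n3]$ is within $4\sqrt n$ of a term of such a progression.
This gives the following statement, which contains Theorems~1.4 and~1.5 of~\cite{HL} (for the latter, take $\alpha=0$).

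\begin{theorem}\label{thm:dense}
If $n \geq 144$ and $0 \leq \alpha \leq \frac13$, then some symmetric complete sum-free set $S \subseteq \Z_n$ satisfies
\[ \Big| \frac{|S|}{n}-\alpha \Big| \leq \frac{4}{\sqrt n}. \]
\end{theorem}

Two constructions are analyzed separately in~\cite{HL}.
The first is a family of sets $S_T$, each made of a central interval $C$, a translate of a set of integers $T$, and the negative of this translate.
Its completeness criterion is proved under a hypothesis that forces $|C|>n/7$, so it gives no sparse sets.
The density theorem rests on a second construction, made of three intervals and two arithmetic progressions.
That set is verified directly, through two auxiliary sumset computations, a covering by eight intervals, and six disjointness checks.

Our main observation is that the first family suffices for all densities.
The interval $C$ need not be long compared with $n$, but only compared with the gaps of $T$.
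The single sumset $S_T+C$ then covers the whole range of residues that lies beyond $S_T$, and what remains is a question about $T$ alone (Lemma~\ref{lemma:lift}).
We answer it with the integers that have at most one nonzero digit and no maximal digit, in a suitable two-digit expansion (Lemma~\ref{lemma:digits}).

The sets $S_T$, and the first two conditions of Lemma~\ref{lemma:lift}, come from~\cite[Section~3]{HL}.
The idea of combining an interval with a progression is also used in~\cite[Section~4]{HL}.
In fact, the sets built there are of the form $S_T$ for a close relative of our $T$, although they are not treated that way.
Our $T$ itself is a truncation of the classical thin additive basis (see~\cite{Rohrbach}).
What is new here is the gap condition and the resulting short verification.

The proof of Theorem~\ref{thm:main} is given in Section~\ref{sec:various} and relies on no outside result.
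Section~\ref{sec:large}, which is not needed for it, derives the counting and characterization theorems of~\cite{HL} in the same framework.

\subsection{Applications}

\paragraph{Random sum-free sets.}
In Cameron's model of a random sum-free set of positive integers~\cite{Cameron}, each complete sum-free $S \subseteq \Z_n$ gives an event of positive probability on which the random set almost surely has density $|S|/(2n)$.
By Theorem~\ref{thm:dense}, these values are dense in $[0,\frac16]$, as first shown in~\cite{HL}.

\paragraph{Triangle-free graphs.}
The Cayley graph of a symmetric complete sum-free set is triangle-free and has diameter $2$~\cite{HS}.
Theorem~\ref{thm:main} therefore gives such a circulant graph, of degree less than $4\sqrt n$, for every order $n \geq 144$.

\section{Preliminaries}

\paragraph{Notation.}
From now on $[x,y]$ stands for the set of integers $z$ with $x \leq z \leq y$.
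Subsets of $\Z_n$ are written using integer representatives, and sums involving a set named $T$ are always taken in $\Z$.
A \emph{dilation} of $S \subseteq \Z_p$, for a prime $p$, is a set $e \cdot S$ with $e \neq 0$.

\paragraph{Symmetric sets.}
If $S$ is symmetric, then so is $S \cup (S+S)$.
Moreover, a symmetric set is sum-free exactly when no three of its elements, repetitions allowed, add up to zero in the group.

\section{Sets of Every Density}\label{sec:various}

\subsection{From Sets of Integers to Subsets of $\Z_n$}

We start with the sets of~\cite[Definition~3.1]{HL}, in a parametrization that suits our purpose.

\begin{definition}\label{def:S}
For integers $m \geq 0$ and $c \geq 1$, put
\[ a=m+c+1, \qquad n=3a+m=4m+3c+3, \qquad C=[a+m+1,\,2a-1]. \]
For $T \subseteq [0,m]$, define $S_T \subseteq \Z_n$ by
\[ S_T=(a+T) \,\cup\, C \,\cup\, (2a+m-T). \]
\end{definition}

The three parts lie in the consecutive intervals $[a,a+m]$, $C$ and $[2a,2a+m]$, whose union is $[a,n-a]$.
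The map $x \mapsto n-x$ preserves $C$ and swaps the other two parts.
Hence $S_T$ is symmetric, and its size is $c+2|T|$.

\begin{lemma}\label{lemma:lift}
The set $S_T$ is complete and sum-free provided that
\begin{enumerate}
  \item[(i)] $m \notin T+T+T$,
  \item[(ii)] $[0,m] \subseteq (T+T) \cup (m-T)$, and
  \item[(iii)] $[0,m] \subseteq T+[0,c-1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S=S_T$, and suppose that three elements of $S$ add up to zero modulo $n$.
Their integer sum is $n$ or $2n$, and replacing each element $x$ by $n-x$ if necessary, we may assume that it is $n=3a+m$.
Subtracting $a$ from each leaves three nonnegative integers with sum $m$.
All of them are at most $m$ and so belong to $T$, contrary to~(i).
Thus $S$ is sum-free.

Since $S \cup (S+S)$ is symmetric and contains $C$, completeness follows once this set contains $[2a,n]$.
For $v \in [0,m]$, the element $2a+v$ is in $S+S$ if $v \in T+T$, and in $S$ if $v \in m-T$.
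So~(ii) takes care of $[2a,2a+m]$.
Next, (iii) and $C \subseteq S$ give $S+[0,c-1] \supseteq [a,2a-1]$.
As $C=(a+m+1)+[0,c-1]$, we get
\[ S+C \supseteq (a+m+1)+[a,2a-1]=[2a+m+1,\,n]. \qedhere \]
\end{proof}

\subsection{A Two-digit Set}

\begin{lemma}\label{lemma:digits}
Let $d,k \geq 3$ and $c \geq 2d$ be integers, and let $m=kd-1$. Then
\[ T=\{0,1,\ldots,d-2\} \cup \{d,2d,\ldots,(k-2)d\} \]
satisfies conditions (i)--(iii) of Lemma~\ref{lemma:lift}.
\end{lemma}

\begin{proof}
(i) Take three elements of $T$.
If two of them are multiples of $d$, then the sum is not $m$, because no element of $T$ is $-1$ modulo $d$.
Otherwise two of them are at most $d-2$, and the sum is at most $2(d-2)+(k-2)d<m$.

(ii) Write $v \in [0,m]$ as $jd+i$, with digits $j \in [0,k-1]$ and $i \in [0,d-1]$.
The digits of $m-v$ are then $k-1-j$ and $d-1-i$, and $T$ consists of the numbers with one digit zero and the other not maximal.
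If neither digit of $v$ is maximal, then $v=jd+i \in T+T$.
If one digit is maximal and the other is nonzero, then $m-v \in T$.
The two remaining numbers are $d-1=1+(d-2)$ and $(k-1)d=d+(k-2)d$, and both lie in $T+T$.

(iii) We have $\{0,d,\ldots,(k-2)d\}+[0,2d-1]=[0,m]$.
\end{proof}

This set $T$ has $d+k-3$ elements. Hence, whenever $d,k \geq 3$ and $c \geq 2d$, the two lemmas give a symmetric complete sum-free set $S \subseteq \Z_n$ with
\begin{equation}\label{eq:size}
n=4dk+3c-1 \qquad \mbox{and} \qquad |S|=c+2(d+k-3).
\end{equation}
For example, $d=k=3$ and $c=6$ give $\{15,16,18\} \cup [24,29] \cup \{35,37,38\} \subseteq \Z_{53}$.
It remains to fix $n$ and $d$ and let $k$ vary.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $d \in \{\lfloor \sqrt n/4 \rfloor, \lfloor \sqrt n/4 \rfloor+1\}$ not divisible by $3$.
Then $|4d-\sqrt n| \leq 4$, and $n \geq 144$ gives $3 \leq d \leq \sqrt n/3$.
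Call an integer $k \geq 3$ \emph{admissible} if $c=(n+1-4dk)/3$ is an integer and $c \geq 2d$.
By~\eqref{eq:size}, each admissible $k$ yields a symmetric complete sum-free subset of $\Z_n$ of size $c+2(d+k-3)$.

The integrality of $c$ determines $k$ modulo $3$.
Increasing $k$ by $3$ lowers $c$ by $4d$ and the size by $4d-6$.
The sizes therefore form an arithmetic progression with difference $4d-6<\sqrt n$.

Since $26d<n$, one of $k=3,4,5$ is admissible, and the size it gives is greater than
\[ \frac{n-20d}{3}+2d=\frac n3-\frac{14d}{3}>\frac n3-2\sqrt n. \]
The largest admissible $k$ has $c<6d$ and $k<n/(4d)$, so the size it gives is less than
\[ 8d+\frac{n}{2d}-6=4\sqrt n+\frac{(4d-\sqrt n)^2}{2d}-6<4\sqrt n. \qedhere \]
\end{proof}

\section{Large Sets}\label{sec:large}

We close with the other results of~\cite{HL}.
The arguments follow the plan of~\cite[Section~3]{HL}, with the proof of Lemma~\ref{lemma:lift} replacing the case analysis there.

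\subsection{Counting}

\begin{theorem}[{\cite[Theorem~1.3]{HL}}]
For all large $n$, the group $\Z_n$ has at least $2^{n/42-3}$ symmetric complete sum-free subsets.
\end{theorem}

\begin{proof}
Let $m$ be the largest odd integer with $m \equiv n \pmod 3$ and $7m+6 \leq n$.
Then $m>n/7-7$, and $c=(n-4m-3)/3$ is an integer greater than $m$.
Form $T \subseteq [0,m]$ by taking exactly one element from each pair $\{u,m-u\}$, so that $0 \in T$ and all other elements of $T$ exceed $m/3$.
The choice is free for $m/3<u<m/2$, so there are at least $2^{m/6-1} \geq 2^{n/42-3}$ such sets, and they give distinct sets $S_T$.

Three nonzero elements of $T$ add up to more than $m$, and no two elements of $T$ add up to $m$, so~(i) holds.
Each $v \in [0,m]$ lies in $m-T$ or in $T=T+0$, which gives~(ii).
Finally, (iii) follows from $0 \in T$ and $c>m$.
\end{proof}

\subsection{Groups of Prime Order}

As in~\cite{HL}, the characterization starts from the following theorem of Deshouillers and Lev.

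\begin{theorem}[\cite{DL}]\label{thm:DL}
If $p$ is a large enough prime and $S \subseteq \Z_p$ is sum-free with $|S|>0.318p$, then some dilation of $S$ lies in $[|S|,p-|S|]$.
\end{theorem}

For $m=2t-1$, a set $T \subseteq [0,m]$ is called \emph{$t$-special} in~\cite{HL} if $|T|=t$, condition~(i) holds, and
\begin{equation}\label{eq:special}
[0,m+\min T] \subseteq (T+T) \cup (m-T).
\end{equation}
Let $g(t)$ be the number of such sets.

\begin{theorem}[{\cite[Theorems~1.2 and~3.8]{HL}}]
Let $p$ be a large enough prime, and let $a$ be an even integer with $0.318p<a<p/3$.
Write $m=p-3a=2t-1$ and $c=a-m-1$.
A subset of $\Z_p$ of size $a$ is symmetric, complete and sum-free if and only if it is a dilation of $S_T$ for a $t$-special set $T$.
There are exactly $\frac{p-1}{2} \cdot g(t)$ such subsets.
\end{theorem}

\begin{proof}
The hypotheses give $p<4a$, $m<0.05p$ and $c-1>p/4$.
Let $S$ be a symmetric complete sum-free set of size $a$.
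By Theorem~\ref{thm:DL} we may assume that $S \subseteq [a,p-a]$.
Sums of two elements of $S$ then lie in $[2a,2p-2a]$, which misses $C$ modulo $p$.
Hence $C \subseteq S$, and so $S=S_T$ for some $T$, with $|T|=(a-c)/2=t$.

Now let $T \subseteq [0,m]$ be any set of size $t$, and write $S=S_T$ and $\mu=\min T$.
Condition~(i) implies sum-freeness, as in Lemma~\ref{lemma:lift}.
It is also necessary, since three elements of $T$ with sum $m$ give three elements of $S$ with sum $p$.
As $c>m$, we have $S+[0,c-1] \supseteq [a+\mu,2a-1]$, and so $S+C \supseteq [2a+m+\mu+1,p]$.
Thus $S$ is complete if and only if $2a+v \in S \cup (S+S)$ for all $v \in [0,m+\mu]$.

Such an element $2a+v$ is in $S$ exactly when $v \in m-T$.
If it is in $S+S$, then it is a sum of two elements of $S$ over the integers, because $2p-2a<p+2a$.
Both summands are at least $a+\mu$, hence at most $a+m$, so they lie in $a+T$.
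Therefore $2a+v \in S+S$ exactly when $v \in T+T$, and completeness is equivalent to~\eqref{eq:special}.

For the count, it suffices to rule out $e \cdot S_T=S_{T'}$ with $2 \leq e<p/2$.
In that case the progression $e \cdot C$ would lie in $[a,p-a]$ modulo $p$.
Its step $e<2a$ is too short to jump over the complement of this interval, so $e(c-1) \leq p-2a<p/2$.
This contradicts $c-1>p/4$.
\end{proof}

\end{document}
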